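# A Time-Uniform Berry–Esseen Theorem for Nonstationary Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence in the time-uniform central limit theorem under the functional dependence measure. Consider a possibly nonstationary series with $p>2$ moments, non-degenerate variance, and cumulative dependence of order $h^{-A}$ for some $A>1/2$. We show that the probability that its partial sums stay between two Lipschitz boundaries of scale $\sqrt n$ differs from the Brownian probability by $O(n^{-\min(p-2,1)/2})$, on finite and infinite horizons. At the single value $p=3$ we assume stationarity. This extends the boundary-crossing theorem of Nagaev and Sakhanenko from i.i.d. summands to nonlinear time series. The rate is optimal for every $p$, and for $p>3$ the threshold $1/2$ for $A$ cannot be lowered. As a consequence, we obtain finite-sample, distribution-uniform bounds on the coverage error of asymptotic confidence sequences.

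**Keywords:** anytime-valid inference, asymptotic confidence sequences, Berry–Esseen theorem, boundary crossing, functional dependence measure, nonstationary time series

## 1 Introduction

Online experiments, change-point monitors and Markov chain Monte Carlo runs produce dependent data that are inspected after every observation. The error probability of such a procedure is the probability that a partial-sum process ever crosses a boundary, and it is usually calibrated with Brownian motion. Ge and Liu (2026) justify this calibration for nonstationary series. They prove an almost sure invariance principle (ASIP) and derive asymptotic confidence sequences (AsympCSs) from it. Their guarantee is a limit statement for a fixed distribution. They study the required burn-in by simulation and leave distribution-uniform guarantees open.

The question behind both issues is how far the true crossing probability is from the nominal one. At a fixed sample size the Berry–Esseen theorem answers it. Under continuous monitoring, strong approximation does not give the right order. A coupling with the optimal error $n^{1/p}$ in $\mathcal L_p$ yields a bound of order
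$$\inf_x\{x/\sqrt n+n/x^p\}\asymp n^{-(p-2)/(2p+2)}.$$
This is $n^{-1/8}$ for three moments, and it is slower than $n^{-1/2}$ for every finite $p$.

**Our Approach and Contributions.** Theorem 2.1 shows that continuous monitoring costs nothing in the rate: crossing probabilities converge as fast as fixed-time probabilities, even on an infinite horizon. The dependence exponent need only exceed $1/2$, whereas Ge and Liu require it to exceed $1$. Proposition 2.1 gives matching lower bounds, and Section 3 turns the theorem into coverage bounds.

The proof uses no Gaussian coupling. We restart the series at its first exit and compare the exit law with the Brownian one through a Volterra equation. The obstacle is that the series remembers its past at the restart, and the exit tends to occur when this memory is unusually large. Our main technical step, Lemma A.3, bounds the memory at the exit time by an inequality that links all scales of dependence.

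**Literature.** For i.i.d. summands with three moments, the rate $n^{-1/2}$ for Lipschitz boundaries is due to Nagaev (1970) and Sakhanenko (1974). Their results need no lower bound on the distance between the boundaries, and Sakhanenko's constant is explicit in the slope and the third moment. We do not recover these two features.

Under functional dependence (Wu, 2005), optimal fixed-time bounds for stationary series were proved by Jirak (2016, 2023). Jirak (2026) reached the sharp dependence exponent $1/2$. Williams and Hafouta (2026) treat fixed-time statistics of nonstationary mixing sequences. These results do not concern crossing probabilities. Those are commonly handled by strong approximation (Komlós, Major and Tusnády, 1975, 1976; Berkes, Liu and Wu, 2014; Bonnerjee, Karmakar and Wu, 2024), as in Grama, Lauvergnat and Le Page (2018). Limiting coverage of AsympCSs and their finite-horizon analogues is studied by Waudby-Smith et al. (2024), Kutta and Shao (2026), and Mathis and Waudby-Smith (2026). We know of no earlier optimal-rate theorem for boundary crossing under functional dependence, even for the maximum of a stationary series.

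Several of our tools are borrowed. The first-passage equation goes back to Fortet (1943), and bounding an error in terms of itself is familiar from Bolthausen (1982). Decomposition by range of dependence appears in Liu, Xiao and Wu (2013), and dyadic splitting of the sample in Jirak (2026). Conditioning on innovations to create independence is used by Berkes, Liu and Wu (2014) and Jirak (2016).

**Paper organization.** Section 2 states the main results. Section 3 treats confidence sequences, Section 4 gives an illustration, and Section 5 concludes. Appendix A proves Theorem 2.1, and Appendix B proves the remaining results.

**Notation.** We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. The standard normal distribution function and density are $\Phi$ and $\phi$, and $\mathbb B$ is a standard Brownian motion. Constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on the parameters $p,A,K,\beta$ below, and on $\alpha$ in Section 3.

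## 2 Time-Series Set-Up and Time-Uniform Berry–Esseen Theorem

Let $Y_i=\mu_i+X_i$, where $\mu_i$ is deterministic and
$$X_i=\varphi_i(\varepsilon_i,\varepsilon_{i-1},\dots),\qquad \mathbb EX_i=0,\qquad i\in\mathbb Z,$$
with i.i.d. innovations $\varepsilon_i$. We call the series *stationary* if $\varphi_i$ does not depend on $i$. Put
$$\mathcal F_k=\sigma(\varepsilon_i:i\le k),\qquad S_{j,k}=\sum_{j<i\le k}X_i,\qquad S_k=S_{0,k},\qquad V_k=\operatorname{Var}S_k.$$
Let $X_{i,\{l\}}$ be $X_i$ with $\varepsilon_l$ replaced by an independent copy, and define
$$\delta(h)=\sup_i\|X_i-X_{i,\{i-h\}}\|_p,\qquad \Theta_h=\sum_{l\ge h}\delta(l).$$

**Assumption 2.1 (Dependence Decay).** For some $p>2$, $A>1/2$ and $K\ge1$, we have $\Theta_h\le K(h+1)^{-A}$ for all $h\ge0$.

**Assumption 2.2 (Variance Clock).** There are numbers $0=t_0<t_1<\cdots$ such that, for all $0\le j<k$,
$$K^{-1}\le t_k-t_{k-1}\le K,\qquad |\operatorname{Var}S_{j,k}-(t_k-t_j)|\le K\sqrt{k-j}.$$

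The next lemma shows that Assumption 2.2 amounts to the non-singularity condition of Bonnerjee, Karmakar and Wu (2024). That condition is a local, and hence stronger, form of the condition $V_k\asymp k$ used by Ge and Liu.

**Lemma 2.1.** *Let Assumption 2.1 hold. If $\operatorname{Var}S_{j,k}\ge c_0(k-j)$ whenever $k-j\ge l_0$, for some $c_0>0$ and $l_0$, then Assumption 2.2 holds for a larger $K$, with $t_k-V_k$ bounded. For a stationary series with long-run variance $\sigma^2>0$, one may take $t_k=k\sigma^2$.*

Throughout the paper,
$$s=\min(p-2,1).$$
Fix $\beta\in(1/(2+s),1/2]$, and for $n\ge1$ put $\ell_n(t)=\sqrt n\,(1+t/n)^\beta$. Let $\mathcal G_n$ be the class of pairs of locally Lipschitz functions on $[0,\infty)$ with
$$|g_\pm'(t)|\le K/\ell_n(t),\qquad g_+(t)-g_-(t)\ge\ell_n(t)/K.$$
We also allow $g_-\equiv-\infty$. For suitable $K$ and $\beta<1/2$, the class contains square-root, iterated-logarithm and Gaussian mixture boundaries of scale $\sqrt n$. On a horizon of order $n$, it covers the scaled Lipschitz boundaries of Nagaev whenever they are separated by a multiple of $\sqrt n$.

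**Theorem 2.1 (Time-Uniform Berry–Esseen Theorem).** *Let Assumptions 2.1 and 2.2 hold. If $p=3$, assume also that the series is stationary. Let $n\ge1$ and $(g_-,g_+)\in\mathcal G_n$. Let the starting index satisfy $m=0$ or $m\ge n$, and let the horizon satisfy $m+n\le M\le\infty$. Then*
$$\Big|\mathbb P\big[g_-(t_k)<S_k<g_+(t_k)\ \ \forall\, m\le k\le M\big]-\mathbb P\big[g_-(t)<\mathbb B(t)<g_+(t)\ \ \forall\, t_m\le t\le t_M\big]\Big|\le Cn^{-s/2},$$
*where $C$ depends only on $p,A,K,\beta$.*

No non-lattice, density or mixing condition is imposed. For a nonstationary series with exactly three moments, applying the theorem with $p<3$ gives every rate $n^{-\gamma}$ with $\gamma<1/2$.

A flat one-sided boundary gives the optimal rate for the maximum:
$$\mathsf D_n:=\sup_{x>0}\Big|\mathbb P\big[\max_{k\le n}S_k<x\big]-\big(2\Phi(x/\sqrt{t_n})-1\big)\Big|\le Cn^{-s/2}.$$
This special case already shows that the theorem is sharp.

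**Proposition 2.1 (Lower Bounds).** *Fix $p>2$. In both statements below, $t_k=k$, and $K$ and $c>0$ do not depend on $n$.*

*(i) For every large $n$, there is an i.i.d. sequence satisfying Assumptions 2.1 and 2.2 with $\mathsf D_n\ge cn^{-s/2}$.*

*(ii) Let $1/4\le A<1/2$. For every large even $n$, there is a series with $\Theta_h\le K(h+1)^{-A}$ that satisfies Assumption 2.2 and has $\mathsf D_n\ge cn^{-A}$.*

The examples in (ii) also satisfy the decay bound for every smaller $A$. Hence no exponent below $1/2$ guarantees the rate $n^{-1/2}$, however many moments exist. Jirak (2026) proves analogous lower bounds at a fixed time.

## 3 Coverage Error of Asymptotic Confidence Sequences

### 3.1 Gaussian Mixture and Delayed-Start AsympCSs

The target is $\widetilde\mu_k=k^{-1}\sum_{i\le k}\mu_i$, and its estimator is $\widehat\mu_k=k^{-1}\sum_{i\le k}Y_i$. Fix $\alpha\in(0,1)$, and let $\widehat V_k\ge0$ be any variance estimators. The Gaussian mixture intervals of Ge and Liu (2026) are
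$$C_k^{\mathcal G}=\widehat\mu_k\pm\frac1k\sqrt{(\widehat V_k+\rho^{-2})\log\frac{1+\rho^2\widehat V_k}{\alpha^2}}.$$
The delayed-start boundary of Robbins and Siegmund (1970) gives
$$C_k^{(m)}=\widehat\mu_k\pm\frac1k\sqrt{\widehat V_k\big(z_\alpha^2+\log_+(\widehat V_k/\widehat V_m)\big)},$$
where $z_\alpha>0$ solves $2[1-\Phi(z)+z\phi(z)]=\alpha$.

**Theorem 3.1 (Coverage Error).** *Let the series satisfy the conditions of Theorem 2.1.*

*(i) Let $0<\rho\le1$. Suppose that, with probability at least $1-\eta_2$, we have $|\widehat V_k-V_k|\le\eta_1(V_k+\rho^{-2})$ for all $k\ge1$. Then*
$$\big|\mathbb P[\forall k\ge1:\widetilde\mu_k\in C_k^{\mathcal G}]-(1-\alpha)\big|\le C(\rho^s+\eta_1)+\eta_2.$$

*(ii) Suppose that, with probability at least $1-\eta_2$, we have $|\widehat V_k-V_k|\le\eta_1V_k$ for all $k\ge m$. Then*
$$\big|\mathbb P[\forall k\ge m:\widetilde\mu_k\in C_k^{(m)}]-(1-\alpha)\big|\le C(m^{-s/2}+\eta_1)+\eta_2.$$

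The bounds are two-sided, so they control conservativeness as well as undercoverage. They hold uniformly over all series with given $(p,A,K)$. With known variance and $s=1$, a burn-in of order $\epsilon^{-2}$ gives coverage error $\epsilon$ over the entire future.

### 3.2 Practical Implementation

**Proposition 3.1 (A Feasible AsympCS).** *Let the series be stationary with constant mean $\mu$. Suppose that Assumption 2.1 holds with $p\ge4$ and that $\sigma^2\ge1/K$. Put $b=\lceil m^{1/(2A+1)}\rceil$ and $\widehat V_k=k|\widehat\sigma^2|$, where*
$$\widehat\sigma^2=\frac1m\sum_{1\le i,j\le m,\ |i-j|\le b}(Y_i-\widehat\mu_m)(Y_j-\widehat\mu_m).$$
*Then*
$$\big|\mathbb P[\forall k\ge m:\mu\in C_k^{(m)}]-(1-\alpha)\big|\le Cm^{-\frac{A}{2A+1}\cdot\frac p{p+2}}.$$

The exponent tends to $1/2$ as $A$ and $p$ grow. We do not claim that it is optimal.

## 4 Illustration: Algorithms with Markovian Structure

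Let $\xi_i=G(\xi_{i-1},\varepsilon_i)$ be a chain in $\mathbb R^d$ started at a fixed point $x_0$. Suppose that, for some $p>3$ and $\gamma<1$,
$$\|G(x_0,\varepsilon)\|_p<\infty,\qquad \|G(x,\varepsilon)-G(y,\varepsilon)\|_p\le\gamma|x-y|.$$
This covers the Langevin sampler considered by Ge and Liu (2026). Let $Y_i=f(\xi_i)$ for $i\ge1$, with $f$ Lipschitz, and put $X_i=0$ for $i\le0$.

Iterating the contraction gives $\delta(h)=O(\gamma^h)$. It also shows that $\xi_i$ is within $O(\gamma^i)$ in $\mathcal L_p$ of the stationary chain (Wu and Shao, 2004). Hence the centered block sums of the two chains differ by $O(1)$ in $\mathcal L_2$. If the stationary long-run variance $\sigma^2$ is positive, both assumptions hold with $t_k=k\sigma^2$, and Theorem 2.1 gives the rate $n^{-1/2}$.

The sum of the means differs from $k$ times the stationary mean by $O(1)$. This changes the boundaries of Theorem 3.1 by a factor $1+O(\rho)$ or $1+O(m^{-1/2})$. Its bounds therefore also hold for the stationary mean.

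## 5 Discussion

Boundary-crossing probabilities of weakly dependent series converge at the fixed-time Berry–Esseen rate, under the same threshold on the dependence exponent when that rate is $n^{-1/2}$. Our argument leaves open the endpoint $A=1/2$, the best threshold when $p<3$, and the exact rate for nonstationary series with exactly three moments. It would also be useful to find the optimal rate with an estimated variance. For the fixed-time version of that problem, see Cai, Lu and Zhang (2026).

## Appendix A: Proof of Theorem 2.1

### A.1 Notation and Outline

Put $a=\frac12\min(A-\frac12,\frac12)$ and $q=2/(2-s)$. The letters $L,L',R$ range over $\{1,2,4,\dots\}$. Within a lemma, $n$ denotes the length of an interval. If $g_-\equiv-\infty$, all terms involving $g_-$ are omitted.

For a function $F$ of independent variables, $\mathbb E_WF$ integrates out those indexed by $W$. The *influence* of the $i$-th variable is the norm of $F-F_{\{i\}}$, where $F_{\{i\}}$ has that variable resampled. Burkholder's inequality states that $\|\sum d_i\|_u^2\le C_u\sum\|d_i\|_u^2$ for martingale differences and $u\ge2$. It gives
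$$\|F-\mathbb E_WF\|_u^2\le C_u\sum_{i\in W}\|F-F_{\{i\}}\|_u^2.\tag{A.1}$$
The influence of $\varepsilon_i$ on $S_{j,k}$ in $\mathcal L_p$ is at most $\Theta_{(j-i)_+}$.

Orthogonality of martingale projections gives the standard bound $|\operatorname{Cov}(X_i,X_{i+h})|\le\sum_r\delta(r)\delta(r+h)$. Therefore
$$\sum_{h\ge l}\sup_i|\operatorname{Cov}(X_i,X_{i+h})|\le\Theta_0\Theta_l,\qquad |\operatorname{Cov}(S_{i,j},S_{j,k})|\lesssim(k-j)^{1/2-a}.\tag{A.2}$$

We use two further classical results.

- *Esseen's inequality.* If $F$ has characteristic function $\chi$, then for $v,\theta_0>0$,
$$\sup_x|F(x)-\Phi(x/\sqrt v)|\lesssim\int_0^{\theta_0}|\chi(\theta)-e^{-v\theta^2/2}|\,\frac{d\theta}\theta+\frac1{\theta_0\sqrt v}.$$
- *Log-concavity (Borell, 1974).* If $\mathcal C$ is a convex Borel set of pairs $(x,\text{path})$ with $x$ real, then $x\mapsto\mathbb P[(x,\mathbb B)\in\mathcal C]$ is log-concave.

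**Outline of the proof.** Section A.2 constructs a variable $\Xi_j$ that measures the memory at time $j$. Section A.3 bounds the error of a Gaussian restart at time $j$ in terms of $\Xi_j$. Section A.4 controls this error at the exit time. Section A.5 compares the two exit laws on one epoch, and Section A.6 sums over epochs.

### A.2 Decomposition by Range of Dependence

Define
$$Q_{i,h}=\mathbb E[X_i\mid\varepsilon_{i-h},\dots,\varepsilon_i]-\mathbb E[X_i\mid\varepsilon_{i-h+1},\dots,\varepsilon_i],\qquad X_i^L=\sum_{\lfloor L/2\rfloor\le h<L}Q_{i,h}.$$
Then $X_i=\sum_LX_i^L$, and $X_i^L$ depends only on innovations with indices in $(i-L,i]$. For an interval of integers $J$, let
$$\omega^L(J)=\max_{(j,k]\subset J}\Big|\sum_{j<i\le k}X_i^L\Big|.$$
For fixed $h$, the $Q_{i,h}$ are reverse martingale differences in $i$, and $\|Q_{i,h}\|_p\le\delta(h)$. The inequalities of Doob and Burkholder give
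$$\|\omega^L(J)\|_p\lesssim\sqrt{|J|}\,L^{-A},\qquad\text{and hence}\qquad\|S_{j,k}\|_p\lesssim\sqrt{k-j}.\tag{A.3}$$

For $b\in\mathbb Z$, define
$$\zeta_b^L=1+\sup_j\mathbb E\Big[L^{-1/2}\sum_{L'\le L}L'^{\,1/2+a}\,\omega^{L'}\big(((b-1)L,(b+2)L]\big)\,\Big|\,\mathcal F_j\Big].$$
This variable is independent of $\mathcal F_{(b-2)L}$. By (A.3) and Doob's inequality, $\|\zeta_b^L\|_p\lesssim1$. Write $\zeta^L(k)=\zeta_b^L$ for $k$ in the block $(bL,(b+1)L]$, and put
$$\Xi_k=\sum_LL^{-a/2}\zeta^L(k),\qquad H^L(k)=\sqrt L\,\zeta^L(k)+\sum_{L'>L}L'^{-a}\zeta^{L'}(k).$$
Then $\Xi_k\ge1$ and $\|\Xi_k\|_p\lesssim1$. If $J\subset(k-L,k+L]$, then for every $j$,
$$\mathbb E[\omega^{L'}(J)\mid\mathcal F_j]\le\begin{cases}\sqrt L\,L'^{-1/2-a}\zeta^L(k),&L'\le L,\\ L'^{-a}\zeta^{L'}(k),&L'\ge L.\end{cases}\tag{A.4}$$
Taking $j$ large gives the same bound for $\omega^{L'}(J)$ itself. Define the $\mathcal F_j$-measurable variable $\Gamma_j=\sum_L\mathbb E[\omega^L((j,j+L])\mid\mathcal F_j]$. By (A.4),
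$$|X_k|\le\Xi_k,\qquad |S_{j,k}|+\Gamma_j\lesssim H^L(k)\quad\text{for }k-L\le j\le k.\tag{A.5}$$

For each $j$, take a separate independent copy of the innovations. Let $S'_{j,k}$ be $S_{j,k}$ with all innovations up to time $j$ replaced by these copies. It has the law of $S_{j,k}$ and is independent of $\mathcal F_j$. Decompose by range:
$$\Delta_{j,k}:=S_{j,k}-S'_{j,k}=\sum_L\Delta^L_{j,k}.$$
Only the summands with $j<i\le j+L$ contribute to $\Delta^L_{j,k}$. Thus $\Delta^L_{j,k}$ is centered and depends only on innovations and copies indexed by $(j-L,j+L]$. Bounding its original and resampled parts separately gives
$$\|\Delta^L_{j,k}\|_p\lesssim L^{-a},\qquad \mathbb E\big[|\Delta^L_{j,k}|\mid\mathcal F_j\big]\le\mathbb E\big[\omega^L((j,\min(k,j+L)])\mid\mathcal F_j\big]+CL^{-a}.\tag{A.6}$$
In particular, $\mathbb E[|\Delta_{j,k}|\mid\mathcal F_j]\le\Gamma_j+C$.

### A.3 A Conditional Berry–Esseen Bound

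**Lemma A.1 (Low Frequencies).** *For $j\ge0$, $n=k-j\ge1$ and $\theta>0$,*
$$\big|\mathbb Ee^{\mathrm i\theta S_{j,k}}-e^{-\theta^2(t_k-t_j)/2}\big|\lesssim n\theta^{2+s}+\theta^2\sqrt n.$$

*Proof.* Let $d(n)$ be the supremum of $|\mathbb Ee^{\mathrm i\theta S}-e^{-\theta^2\operatorname{Var}S/2}|$ over sums $S$ of $n$ consecutive terms. By Assumption 2.2, it suffices to prove $d(n)\lesssim n\theta^{2+s}$. Taylor's formula gives $d(1)\lesssim\theta^{2+s}$.

Split $S=S_{i,k}$ at its midpoint $j$. Put $S'=S_{i,j}+S'_{j,k}$ and $\Delta=\Delta_{j,k}$, so that $S=S'+\Delta$. Take $L\asymp\sqrt n$, and write $\Delta=\Delta'+\Delta''$ for the contributions of ranges at most $L$ and above $L$.

Let $S''$ be $S'$ with all innovations and copies indexed by $(j-L,j+L]$ resampled. Then $S''$ is independent of the centered variable $\Delta'$. By (A.1), $\|S'-S''\|_p\lesssim\sqrt L$.

The function $f(x)=e^{\mathrm i\theta x}-1-\mathrm i\theta x+\theta^2x^2/2$ satisfies $f'(0)=0$ and $|f''(x)|\le2\theta^{2+s}|x|^s$. Hölder's inequality and (A.6) give
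$$\begin{aligned}|\mathbb Ef(S)-\mathbb Ef(S')|&\le\mathbb E|f(S)-f(S')-f'(S')\Delta|+\mathbb E|f'(S')\Delta''|+\mathbb E|(f'(S')-f'(S''))\Delta'|\\&\lesssim\theta^{2+s}\big(n^{s/2}+n^{(1+s)/2}L^{-a}+n^{s/2}\sqrt L\big)\lesssim\theta^{2+s}n^{1-a/2}.\end{aligned}$$
Put $v=\operatorname{Var}S-\operatorname{Var}S'$. By (A.2), $|v|\lesssim n^{1/2-a}$. Hence both differences
$$\mathbb Ee^{\mathrm i\theta S}-\mathbb Ee^{\mathrm i\theta S'}\qquad\text{and}\qquad e^{-\theta^2\operatorname{Var}S/2}-e^{-\theta^2\operatorname{Var}S'/2}$$
equal $-\theta^2v/2+O(\theta^{2+s}n^{1-a/2})$. The two halves of $S'$ are independent, so
$$d(n)\le d(\lfloor n/2\rfloor)+d(\lceil n/2\rceil)+C\theta^{2+s}n^{1-a/2}.$$
Iterating this inequality proves the claim. ∎

Put $\theta_R=R^{-1/2}\log^2(2R)$.

**Lemma A.2 (High Frequencies).** *There is a constant $\theta_0\in(0,1]$ such that, for $k\ge R$, the variable*
$$Z_{k,R}=\int_{\min(\theta_R,\theta_0)}^{\theta_0}\big|\mathbb E[e^{\mathrm i\theta S_k}\mid\mathcal F_{k-R}]\big|\,\frac{d\theta}\theta$$
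*satisfies $\|Z_{k,R}\|_q\lesssim R^{-s/2-as}$.*

*Proof.* We may assume that $R$ is large, and we shift indices so that $k=R$. Fix $\theta\in[\theta_R,\theta_0]$. With a small constant $c_1$ to be chosen, put
$$w=\lfloor c_1\theta^{-2}\rfloor,\qquad r=\lceil\log^2R\rceil,\qquad d=\lfloor R/(4r)\rfloor,\qquad l=w+\lceil d^{2/3}\rceil\le d.$$
For an integer $x\ge0$, define the window $W(x)=(x,x+w]$ and the variable $\psi(x)=|\mathbb E_{W(x)}e^{\mathrm i\theta S_{x,x+l}}|$.

*Step 1: one window.* Let $T=S_{x,x+l}$, and let $T'$ be $T$ with $W(x)$ resampled. By (A.1), $\|T-T'\|_p\lesssim\sqrt w$. By (A.6), $\|\mathbb E[S_{j,k}\mid\mathcal F_j]\|_2\lesssim1$ for all $j<k$. Therefore, for large $w$,
$$\|T-T'\|_2\ge\|T-\mathbb E_{W(x)}T\|_2\ge\big\|\mathbb E[T\mid\mathcal F_{x+w}]-\mathbb E[T\mid\mathcal F_x]\big\|_2\ge\|S_{x,x+w}\|_2-C\ge c\sqrt w.$$
Since $\cos y\le1-y^2/2+|y|^{2+s}$, we get
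$$\mathbb E\psi(x)^2=\mathbb E\cos\theta(T-T')\le1-c\,\theta^2w+C(\theta^2w)^{1+s/2}.$$
Choose $c_1$ small, and then $\theta_0$ small. This gives a constant $c_0>0$ with $\mathbb E\psi(x)\le1-3c_0$ for all $x$.

*Step 2: decoupling $r$ windows.* Put $o_i=4(i-1)d$. Choose positions $x_i\in(o_i+d,o_i+2d]$ for $i\le r$, and set $x_{r+1}=R$. Write
$$W_i=W(x_i),\qquad T_i=S_{x_i,x_{i+1}},\qquad \widetilde T_i=\mathbb E_{W_1\cup\dots\cup W_{i-1}}T_i,\qquad \psi_i=|\mathbb E_{W_i}e^{\mathrm i\theta\widetilde T_i}|.$$
By (A.1), $\theta\|T_i-\widetilde T_i\|_p\lesssim\sqrt r\,d^{-A}$. Given all innovations outside the windows, $S_{x_1}$ is fixed and the $\widetilde T_i$ are independent. Since $0\le\psi_i\le1$,
$$\big\|\mathbb E[e^{\mathrm i\theta S_R}\mid\mathcal F_0]\big\|_q\le\Big(\mathbb E\prod_i\psi_i\Big)^{1/q}+Cr^{3/2}d^{-A}.\tag{A.7}$$
With $U=S_{x_i+l,x_{i+1}}$, we have
$$|\psi_i-\psi(x_i)|\le\theta\,\mathbb E_{W_i}\big[|T_i-\widetilde T_i|+|U-\mathbb E_{W_i}U|\big].$$
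Each innovation in $W_i$ has influence at most $\Theta_{l-w}$ on $U$. Hence
$$\|\psi_i-\psi(x_i)\|_p\lesssim\sqrt r\,d^{-2A/3}.\tag{A.8}$$

*Step 3: averaging over positions.* Let $\bar\psi_i$ be the average of $\psi(x)$ over the $d$ possible values of $x_i$, and put $\psi_i^\circ=\mathbb E_{(-\infty,o_i]}\bar\psi_i$. The variables $\psi_i^\circ$ are independent, with means at most $1-3c_0$.

Each $X_v$ enters at most $l$ of the $d$ sums that define $\bar\psi_i$. So for $u\le o_i$, the influence of $\varepsilon_u$ on $\bar\psi_i$ is at most $\theta(l/d)\Theta_{o_i+d-u}$. Using (A.1), $\theta l\lesssim d^{2/3}$ and $A>1/2$, we obtain
$$\|\bar\psi_i-\psi_i^\circ\|_p\lesssim\theta l\,d^{-1/2-A}\lesssim d^{-2A/3}.\tag{A.9}$$

By Markov's inequality with exponent $2+s$, all the differences in (A.8) and (A.9) are at most $c_0$, except with probability $O(r^3d^{-2A(2+s)/3})$. The average of $\prod_i(\psi(x_i)+c_0)$ over all choices of positions equals $\prod_i(\bar\psi_i+c_0)$. Consequently, for at least one choice of positions,
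$$\mathbb E\prod_i\psi_i\le\mathbb E\prod_i(\psi_i^\circ+2c_0)+Cr^3d^{-2A(2+s)/3}\le(1-c_0)^r+Cr^3d^{-2A(2+s)/3}.$$
Finally,
$$\frac{2A(2+s)}{3q}=\frac{A(4-s^2)}3\ge As.$$
Thus (A.7) is at most $C(\log R)^CR^{-As}$. Integrating in $\theta$ and using $A>1/2+a$ completes the proof. ∎

For $0\le j\le k$, define
$$D_{j,k}=\sup_x\big|\mathbb P[S_{j,k}\le x\mid\mathcal F_j]-\mathbb P[\mathbb B(t_k-t_j)\le x]\big|.$$

**Proposition A.1.** *If $n=k-j$ and $R\le n<2R$, then almost surely*
$$D_{j,k}\lesssim\min(1,\Xi_j/\sqrt n)+n^{-s/2}+\mathbb E[Z_{k,R}\mid\mathcal F_j].$$
*In particular, $\mathbb ED_{j,k}\lesssim n^{-s/2}$.*

*Proof.* We may assume that $n$ is large. Apply Esseen's inequality to the conditional law. The frequencies in $[\theta_R,\theta_0]$ contribute at most $\mathbb E[Z_{k,R}\mid\mathcal F_j]+O(n^{-1})$. It remains to treat $\theta\le\theta_R$.

Cut $(j,k]$ at the points $j_i=j+\lfloor in/3\rfloor$. For $i=0,1,2$, let $P_i=S'_{j_i,j_{i+1}}$ and $\chi_i=\mathbb Ee^{\mathrm i\theta P_i}$. The $P_i$ are independent of each other and of $\mathcal F_j$.

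Take $L\in(n/20,n/10]$, and split $\Delta_{j_i,j_{i+1}}=\Delta_i'+\Delta_i''$ into ranges at most $L$ and above $L$. Then $S_{j,k}=\sum_i(P_i+\Delta_i'+\Delta_i'')$. By (A.6) and (A.4), the latter used at the dyadic scale in $[n,2n)$,
$$\mathbb E[|\Delta_i''|\mid\mathcal F_j]\lesssim n^{-a/2}\Xi_j.$$

Put $U_i=e^{\mathrm i\theta\Delta_i'}-1$. Then $\mathbb E[|U_0|\mid\mathcal F_j]\lesssim\theta\Xi_j$. The variables $U_1,U_2$ are independent of each other and of $(U_0,\mathcal F_j)$, and $\mathbb E|U_1|+\mathbb E|U_2|\lesssim\theta$.

Now expand $e^{\mathrm i\theta(P_0+P_1+P_2)}\prod_i(1+U_i)$ and take conditional expectations.

- The term without any $U_i$ gives $\chi_0\chi_1\chi_2$.
- Terms with at least two factors $U_i$ contribute $O(\theta^2\Xi_j)$.
- In the terms with only $U_0$ or only $U_1$, the variable $P_2$ is independent of everything else. In the term with only $U_2$, the same holds for $P_0$.

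It follows that
$$\big|\mathbb E[e^{\mathrm i\theta S_{j,k}}\mid\mathcal F_j]-\chi_0\chi_1\chi_2\big|\lesssim\theta\,\Xi_j\big(n^{-a/2}+\theta+\max_i|\chi_i|\big).$$
For $\theta\le\theta_R$, Lemma A.1 gives $|\chi_i|\lesssim e^{-cn\theta^2}+n^{-s/4}$, and also
$$\big|\chi_0\chi_1\chi_2-e^{-\theta^2(t_k-t_j)/2}\big|\lesssim(n\theta^{2+s}+\theta^2\sqrt n)(e^{-cn\theta^2}+n^{-s/4}).$$
Integrating these two bounds against $d\theta/\theta$ on $(0,\theta_R)$ gives $O(\Xi_j/\sqrt n+n^{-s/2})$. Since $D_{j,k}\le1$, the proposition follows. ∎

### A.4 The Memory at the Exit Time

In Sections A.4 and A.5 we work on one *epoch*. Fix $m\ge0$, $N\ge1$ and $\kappa\in(0,1/2]$, and shift the clock so that $t_m=0$. Assume that
$$|g_\pm'|\le\kappa/\sqrt N,\qquad g_+-g_-\ge\sqrt N/\kappa,\qquad g_\pm\text{ are constant on }[N,\infty).\tag{A.10}$$
Then $|g_\pm(t)-g_\pm(v)|\le\sqrt{|t-v|}$. The constants below do not depend on $\kappa$ until it is fixed in Proposition A.3.

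Let $\mathcal A\in\mathcal F_m$ be an event on which $g_-(0)<S_m<g_+(0)$. On $\mathcal A$, let $\tau$ be the first $k>m$ with $S_k\notin(g_-(t_k),g_+(t_k))$. Off $\mathcal A$, put $\tau=\infty$.

Call $(k^*,T,\Lambda)$ *admissible* if $T$ is an integer with $1\le T\le(k^*-m)/2$, if $\Lambda\ge1/(k^*-m)$, and if
$$\mathbb P[|\tau-k^*|\le u]\le\Lambda u\qquad\text{for all }u\ge T.$$

**Lemma A.3 (Memory at Exit).** *Let $(k^*,T,\Lambda)$ be admissible and let $R\ge T$. Put $I=\{k^*-R<\tau\le k^*\}$ and $\pi_R=\min(1,\Lambda R)$. For $U\ge0$, define*
$$[\![U]\!]=\sup_{x>0}x^{s-1}\,\mathbb E[\min(U,x);I].$$
*Then $[\![\Xi_\tau]\!]\lesssim\pi_R+R^{-as/4}\pi_R^{s/2}$.*

*Proof.* The functional $[\![\cdot]\!]$ is countably subadditive. It satisfies $[\![cU]\!]=c^s[\![U]\!]$ and $[\![U]\!]\le\mathbb E[U^s;I]$. Note also that $\mathbb P[I]\le\pi_R$.

*Step 1: a path near the boundary with small memory exits soon.* For $j\ge m$ and $y\ge1$, define
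$$\mathcal N_j(y)=\mathcal A\cap\Big\{\tau>j,\ \min_\pm|S_j-g_\pm(t_j)|+\Gamma_j\le y\Big\}\in\mathcal F_j.$$
Let $n=\lfloor C_1y^2\rfloor$, with $C_1$ large. By Proposition A.1, each of the events $\{\pm S'_{j,j+n}\ge2\sqrt{Kn}\}$ has probability at least a constant $c>0$ that does not depend on $C_1$. Both events are independent of $\mathcal F_j$.

If $C_1$ is large enough, then $y\le\sqrt n/2$, and on $\mathcal N_j(y)$,
$$\mathbb P\big[|\Delta_{j,j+n}|>\sqrt n/2\mid\mathcal F_j\big]\le2(y+C)/\sqrt n\le c/2.$$
The boundaries move by at most $\sqrt{Kn}$ in $n$ steps. So on $\mathcal N_j(y)$, the conditional probability of an exit by time $j+n$ is at least $c/2$. Hence
$$\mathbb P[\mathcal N_j(y)]\lesssim\mathbb P[j<\tau\le j+C_1y^2].\tag{A.11}$$

*Step 2: counting such times.* Let $L\le R$ and $y\ge\sqrt L$. Consider the blocks $(bL,(b+1)L]$ that meet $(k^*-R,k^*]\cap(m,\infty)$. There are at most $2R/L$ of them, and $j_b=(b-2)L$ lies in $(k^*-4R,k^*]$. If $j_b<m$, define $\mathcal N_{j_b}(y)$ to be the whole space. We claim that
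$$\sum_b\mathbb P[\mathcal N_{j_b}(y)]\lesssim\pi_R\,y^2/L.\tag{A.12}$$
For the blocks with $j_b\ge m$, apply (A.11).

- If $C_1y^2\le R$, the intervals $(j_b,j_b+C_1y^2]$ overlap $O(y^2/L)$ times and lie within $4R$ of $k^*$. Admissibility gives the claim.
- If $C_1y^2>R$, each term is $O(\min(1,\Lambda y^2))=O(\pi_Ry^2/R)$, which again gives the claim.

At most three blocks have $j_b<m$. If there is one, then $k^*-m<4R$, so $\pi_R\ge1/4$. This proves (A.12).

*Step 3: an inequality between scales.* Suppose that $\tau$ lies in block $b$ and that $j_b\ge m$. Then $\tau-j_b\le3L$, so
$$\min_\pm|S_{j_b}-g_\pm(t_{j_b})|\le|S_{j_b,\tau}|+\sqrt{3KL}.$$
By (A.5), the event $\mathcal N_{j_b}(y)$ therefore occurs whenever $C_2H^{4L}(\tau)\le y$, for a suitable constant $C_2$.

The variable $\zeta_b^L$ is independent of $\mathcal N_{j_b}(y)$. Take $y=\lambda v\sqrt L$ with $\lambda,v\ge1$. By (A.12),
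$$\mathbb P[I,\ \zeta^L(\tau)>v]\le\mathbb P\big[I,\ C_2H^{4L}(\tau)>\lambda v\sqrt L\big]+C\pi_R\lambda^2v^2\sup_b\mathbb P[\zeta_b^L>v].$$
For $x\ge1$, we have
$$\int_1^xv^2\sup_b\mathbb P[\zeta_b^L>v]\,dv\lesssim x^{1-s}.$$
For $p\ne3$ this follows from Markov's inequality. For $p=3$, the $\zeta_b^L$ have a common law and a bounded third moment. This is the only use of stationarity.

Put $h_L=[\![\zeta^L(\tau)]\!]$, which is finite. Integrating in $v$ and using subadditivity, we obtain
$$h_L\le C\lambda^2\pi_R+C\lambda^{-s}\Big(h_{4L}+\sum_{L'>4L}L'^{-as}h_{L'}\Big),\qquad L\le R.\tag{A.13}$$

*Step 4: closing the inequality.* For $L>R$, at most two blocks meet $(k^*-R,k^*]$. Hölder's inequality then gives $h_L\lesssim\pi_R^{1-s/2}\le\pi_R^{s/2}$. Define
$$w_L=\pi_R+(L/R)^{as/4}\pi_R^{s/2},\qquad h=\sup_Lh_L/w_L<\infty.$$
For $L'\ge L$, we have $w_{L'}\le(L'/L)^{as/4}w_L$. Hence (A.13) implies $h\le C\lambda^2+C\lambda^{-s}h$. A large constant $\lambda$ gives $h\lesssim1$. Finally,
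$$[\![\Xi_\tau]\!]\le\sum_LL^{-as/2}h_L\lesssim\pi_R+R^{-as/4}\pi_R^{s/2}.\qquad∎$$

For $k>m$, define the total restart error
$$\mathcal E_k=\mathbb ED_{m,k}+\mathbb E\Big[D_{\tau,k}+\min\Big(1,\frac{\Xi_\tau}{\sqrt{k-\tau+1}}\Big);\ \tau\le k\Big].$$

**Proposition A.2.** *If $(k^*,T,\Lambda)$ is admissible, then $T^{-1}\sum_{k^*-T<k\le k^*}\mathcal E_k\lesssim\Lambda^{s/2}$.*

*Proof.* For these $k$, we have $\mathbb ED_{m,k}\lesssim(k^*-m)^{-s/2}\le\Lambda^{s/2}$. Apply Proposition A.1 on each event $\{\tau=j\}\in\mathcal F_j$ with $j<k$, and note that $D_{k,k}=0$. The second expectation in $\mathcal E_k$ is then at most a constant times
$$\mathbb E\Big[\min\Big(1,\frac{\Xi_\tau}{\sqrt{k-\tau+1}}\Big)+(k-\tau+1)^{-s/2};\ \tau\le k\Big]+\sum_R\mathbb E[Z_{k,R};\ R\le k-\tau<2R].$$

In the first term, averaging over $k$ replaces $k-\tau+1$ by $T+k^*-\tau$, up to a constant factor. Split according to $R/2<T+k^*-\tau\le R$ and apply Lemma A.3 with $x=\sqrt R$. This gives the bound
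$$C\sum_{R\ge T}R^{-s/2}\big(\pi_R+R^{-as/4}\pi_R^{s/2}\big)\lesssim\Lambda^{s/2}.$$

For the second term, admissibility gives
$$T^{-1}\sum_k\mathbb P[R\le k-\tau<2R]\le T^{-1}\min(R,T)\,\Lambda(T+2R)\le3\Lambda R.$$
Apply Hölder's inequality jointly in $k$ and the sample point, with $1-1/q=s/2$. By Lemma A.2, the average of the second term is at most $C\sum_RR^{-s/2-as}(\Lambda R)^{s/2}\lesssim\Lambda^{s/2}$. ∎

### A.5 Comparison on One Epoch

Let $\widetilde{\mathbb B}(t)=S_m+\mathbb B(t)$, with $\mathbb B$ independent of the innovations. Let $\tau_B$ be its exit time from $(g_-,g_+)$ on $\mathcal A$, and put $\tau_B=\infty$ off $\mathcal A$.

**Lemma A.4.** *For $0<t\le N$ and $h>0$, we have $\mathbb P[t<\tau_B\le t+h]\lesssim h/t$.*

*Proof.* We may assume $h\le t$, and by symmetry we consider exits through $g_+$. A path that survives to time $t$ stays below the line $v\mapsto g_+(t)+(t-v)/\sqrt N$. Let $x_0>0$ be its initial distance from this line.

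By the reflection formula for a Brownian bridge, the density of $x=g_+(t)-\widetilde{\mathbb B}(t)$ on survival is at most
$$\frac1{\sqrt t}\,\phi\Big(\frac{x_0-x-t/\sqrt N}{\sqrt t}\Big)\big(1-e^{-2x_0x/t}\big)\lesssim\frac xt\Big(1+\frac x{\sqrt t}\Big),$$
uniformly in $x_0$. From distance $x$, the probability of hitting $g_+$ within time $h$ is $O(e^{-x/\sqrt h})$. Integrating over $x>0$ proves the lemma. ∎

Put $\varrho(t)=\min(t,N-t)$.

**Proposition A.3.** *There are constants $\kappa$ and $N_*$ such that the following hold under (A.10) when $N\ge N_*$.*

*(i) If $0<t_k<N$, then $|\mathbb P[\mathcal A,\tau>k]-\mathbb P[\mathcal A,\tau_B>t_k]|\lesssim\varrho(t_k)^{-s/2}$.*

*(ii) For some $k$ with $N/4\le t_k\le N/2$,*
$$\sup_x\big|\mathbb P[\mathcal A,\tau>k,S_k\le x]-\mathbb P[\mathcal A,\tau_B>t_k,\widetilde{\mathbb B}(t_k)\le x]\big|\lesssim N^{-s/2}.$$

*Proof.* Let $F_\pm(t)$ be the probability that $t_\tau\le t$ and the exit is through $g_\pm$. Define $F^B_\pm$ in the same way from $\tau_B$. Put
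$$e_\pm=F_\pm-F_\pm^B,\qquad \mathsf e=\sup_{0<t<N}\varrho(t)^{s/2}\big(|e_+(t)|+|e_-(t)|\big)<\infty.$$

*Step 1: the first-passage equation.* Let $t=t_k\in(0,N)$, and let $J$ be a closed half-line with endpoint $x$. For $v<t$, put $\Psi_\pm(v)=\mathbb P[g_\pm(v)+\mathbb B(t-v)\in J]$. Define $\Psi_\pm(t)$ as the left limit.

The probabilities $\mathbb P[\mathcal A,S_k\in J]$ and $\mathbb P[\mathcal A,\widetilde{\mathbb B}(t)\in J]$ differ by at most $\mathbb ED_{m,k}$. Decompose each according to its exit time.

On $\{\tau=j\}$, the overshoot is at most $|X_j|+\sqrt K\lesssim\Xi_j$. Hence $\mathbb P[S_k\in J\mid\mathcal F_j]$ equals $\Psi_\pm(t_j)$ up to an error
$$O\big(D_{j,k}+\min(1,\Xi_j/\sqrt{k-j+1})\big).$$
For Brownian motion, the strong Markov property gives the corresponding identity with no error. Subtracting and integrating by parts, we obtain
$$\mathbb P[\mathcal A,\tau>k,S_k\in J]-\mathbb P[\mathcal A,\tau_B>t,\widetilde{\mathbb B}(t)\in J]+\sum_\pm\Big(\Psi_\pm(t)e_\pm(t)-\int_0^te_\pm\Psi_\pm'\,dv\Big)=O(\mathcal E_k).\tag{A.14}$$
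With $u=t-v$ and $z=(x-g_\pm(v))/\sqrt u$, the derivative satisfies
$$|\Psi_\pm'(v)|\le\phi(z)\Big(\frac{|z|}{2u}+\frac\kappa{\sqrt{Nu}}\Big).\tag{A.15}$$
This bound is integrable, uniformly in $x$. Indeed, $z$ differs from $z_0=(x-g_\pm(t))/\sqrt u$ by at most $\sqrt{u/N}$. The function $|z|\phi(z)$ is Lipschitz, and $\int_0^\infty|z_0|\phi(z_0)\,du/u\le1$. Thus $\int_0^t|\Psi_\pm'|\,dv\lesssim1$.

*Step 2: a contraction.* Take $J=[g_+(t),\infty)$. The first two terms of (A.14) vanish, $\Psi_+(t)=1/2$, and $\Psi_-(t)=0$.

In (A.15), we have $|z|\le\kappa\sqrt{u/N}$ for $\Psi_+$ and $z\ge\sqrt{N/u}/(2\kappa)$ for $\Psi_-$. In both cases, $|\Psi_\pm'(v)|\lesssim\kappa/\sqrt{Nu}$. For $v\le t$, we also have $\varrho(v)^{-s/2}\le v^{-s/2}+(N-t)^{-s/2}$. Therefore
$$|e_+(t_k)|\le C\kappa\,\mathsf e\,\varrho(t_k)^{-s/2}+C\mathcal E_k.\tag{A.16}$$
The same bound holds for $e_-$.

*Step 3: averaging in time.* Fix $t\in(0,N)$ with $\varrho=\varrho(t)$ larger than a suitable constant. Let $T=\lceil\varrho^{1-s/2}\rceil$, so that $KT\le\varrho/4$. Let $k_0$ be the last index with $t_{k_0}\le t$, and take $k^*\in\{k_0,k_0+T\}$.

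For $T\le u\le\varrho/(8K)$, Lemma A.4 and the definition of $\mathsf e$ give
$$\mathbb P[|\tau-k^*|\le u]\le Cu/\varrho+C\mathsf e\,\varrho^{-s/2}\le C(1+\mathsf e)u/\varrho.$$
For larger $u$, the last bound is trivial once $C\ge8K$. Hence $(k^*,T,\Lambda)$ is admissible with $\Lambda=C(1+\mathsf e)/\varrho$.

By monotonicity of $F_\pm$ and Lemma A.4,
$$e_\pm(t)\le e_\pm(t_k)+CT/\varrho\quad(k_0<k\le k_0+T),\qquad e_\pm(t)\ge e_\pm(t_k)-CT/\varrho\quad(k_0-T<k\le k_0).$$
Average (A.16) over each of these two ranges and apply Proposition A.2. Times with bounded $\varrho(t)$ contribute only a constant to $\mathsf e$. We conclude that
$$\mathsf e\le C+C\kappa\,\mathsf e+C(1+\mathsf e)^{s/2}.$$
Fix $\kappa$ so that $C\kappa\le1/2$. Since $s/2<1$, this gives $\mathsf e\lesssim1$, which proves (i).

*Step 4: the surviving paths.* Let $k^*$ be the last index with $t_{k^*}\le N/2$, and let $T=\lfloor N/(8K)\rfloor$. The triple $(k^*,T,1/T)$ is admissible. By Proposition A.2, some $k$ with $t_k\in[N/4,N/2]$ satisfies $\mathcal E_k\lesssim N^{-s/2}$.

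Use (A.14) for this $k$, with $J=(-\infty,x]$. On $(0,t/2]$, we have $|\Psi_\pm'|\lesssim1/N$ and $|e_\pm(v)|\lesssim v^{-s/2}$. On $[t/2,t]$, we have $|e_\pm|\lesssim N^{-s/2}$ and $\int|\Psi_\pm'|\lesssim1$. The sum in (A.14) is therefore $O(N^{-s/2})$, which proves (ii). ∎

### A.6 Summing over Epochs

We return to the original clock. We may assume that $n$ is large. It suffices to treat finite $M$, since both probabilities converge monotonically as $M\to\infty$.

Let $u(t,x)$ be the probability that Brownian motion started from $x$ at time $t$ stays strictly between the boundaries on $[t,t_M]$. It is log-concave in $x$, so its superlevel sets are intervals. Consequently, the integrals of $u(t,\cdot)$ against two finite measures differ by at most twice the uniform distance between their distribution functions.

Starting from $m_0=m$, we construct indices $m_i$. Put
$$N_i=\big(\kappa\,\ell_n(t_{m_i})/K\big)^2,\qquad \mathcal A_i=\{g_-(t_k)<S_k<g_+(t_k)\ \forall\,m\le k\le m_i\},\qquad p_i=\mathbb E[u(t_{m_i},S_{m_i});\mathcal A_i].$$
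Then $N_i\gtrsim n$. If the boundaries are frozen after time $t_{m_i}+N_i$, they satisfy (A.10) on the epoch that starts at $m_i$.

As long as $t_M-t_{m_i}>3N_i/4$, let $m_{i+1}$ be the index given by Proposition A.3(ii). The Markov property of Brownian motion gives
$$|p_{i+1}-p_i|\lesssim N_i^{-s/2}.$$
This step has clock length between $N_i/4$ and $N_i/2$. Since $N_i\le n+t_{m_i}$, the function $\ell_n$ at most doubles during it. Therefore
$$\sum_iN_i^{-s/2}\lesssim\int_0^\infty\ell_n(t)^{-2-s}\,dt\lesssim n^{-s/2},$$
where we used $\beta(2+s)>1$.

Consider the first $i$ with $t_M-t_{m_i}\le3N_i/4$. The remaining time is at least $N_{i-1}/4$ if $i\ge1$, and at least $n/K$ if $i=0$. Proposition A.3(i) shows that $p_i$ is within $O(n^{-s/2})$ of the first probability in Theorem 2.1.

Finally, $p_0=\mathbb Eu(t_m,S_m)$. If $m=0$, this equals the Brownian probability in the theorem. If $m\ge n$, Proposition A.1 shows that it is within $O(n^{-s/2})$ of $\mathbb Eu(t_m,\mathbb B(t_m))$, which is that probability. This proves Theorem 2.1. ∎

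## Appendix B: Proofs of the Remaining Results

### B.1 Proof of Lemma 2.1

By (A.2), $\operatorname{Var}S_{j,k}=V_k-V_j+O(\sqrt{k-j})$. By (A.3), $|V_k-V_j|\lesssim k-j$. For a large fixed integer $l$, the increments $V_{(i+1)l}-V_{il}$ therefore lie between $c_0l/2$ and $Cl$. Define $t_k$ by interpolating $V$ linearly between multiples of $l$. Then $t_k-V_k$ is bounded, and Assumption 2.2 follows.

In the stationary case, (A.2) gives $|V_n-n\sigma^2|\le2\Theta_0\sum_{l=1}^n\Theta_l\lesssim\sqrt n$. ∎

### B.2 Proof of Proposition 2.1

*(i)* For $p\ge3$, take independent random signs. Then $\mathbb P[\max_{k\le n}S_k<x]$ is constant for $x\in(0,1]$, while the Brownian probability varies by order $n^{-1/2}$.

For $p<3$, let $b=\lambda\sqrt n$ with a fixed $\lambda\ge1$, and put
$$X_i=\sqrt{1-b^{-s}}\,Z_i+b\,\xi_i.$$
Here the $Z_i$ are standard normal, $\xi_i$ equals $\pm1$ with probability $b^{-p}/2$ each and is zero otherwise, and all these variables are independent. Then $\operatorname{Var}X_i=1$, and $\|X_i\|_p$ is bounded. Consider the level $b/2$, and put $\varpi=nb^{-p}=\lambda^{-p}n^{-s/2}$.

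Paths with no jump contribute at least
$$2(1-\Phi(\lambda/2))-C\lambda\phi(\lambda/2)n^{-s/2}-O(n^{-1/2})$$
to the crossing probability, by Theorem 2.1 for the Gaussian part. Paths with exactly one jump, which is positive, contribute at least $\varpi(1-\varpi)/4$. For large $\lambda$, the total exceeds the Brownian probability $2(1-\Phi(\lambda/2))$ by at least $cn^{-s/2}$ for all large $n$.

*(ii)* Let the $\varepsilon_i$ be standard normal. Put $l=n/2$, $\vartheta=l^{-A}$ and $Z=l^{-1/2}\sum_{i=1}^l\varepsilon_i$. Define
$$X_i=\varepsilon_i+\vartheta\,l^{-1/2}h(Z)\,\mathbf 1\{l<i\le2l\},$$
where $h$ is smooth and compactly supported, with $\mathbb Eh(Z)=\mathbb E[Zh(Z)]=0$.

The coefficient $\delta(j)$ is $O(\vartheta/l)$ for $1\le j<2l$ and vanishes for $j\ge2l$. This gives the decay bound. The variable $h(Z)$ is uncorrelated with every $\varepsilon_i$, so
$$\operatorname{Var}S_{j,k}=k-j+O\big(\vartheta^2\min(k-j,l)^2/l\big).$$
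Since $A\ge1/4$, Assumption 2.2 holds.

Embed the Gaussian walk in a Brownian motion and rescale by $l$. The continuous path stays below a level $x>0$ on $[0,2]$ with probability
$$\mathbb E\big[(1-e^{-2x(x-Z)})_+\,\Pi(x-Z,\vartheta h(Z))\big],\qquad \Pi(y,\mu)=\Phi(y-\mu)-e^{2\mu y}\Phi(-y-\mu).$$
This expression is Lipschitz in $x$ near $1$, uniformly in $\vartheta\le1$. The continuous and discrete maxima differ by $O(\sqrt{\log l/l})$, except with probability $O(1/l)$.

We have $\partial_\mu\Pi(y,0)=-2y\Phi(-y)$. At $x=1$, the difference from the Brownian probability is therefore
$$\vartheta\,\mathbb E[h(Z)f(Z)]+O\big(\vartheta^2+\sqrt{\log l/l}\big),\qquad f(z)=-2(1-e^{-2(1-z)})_+(1-z)\Phi(z-1).$$
The function $f$ is not affine, so $h$ can be chosen with $\mathbb E[h(Z)f(Z)]\ne0$. Since $A<1/2$, the first term dominates. ∎

### B.3 Proof of Theorem 3.1

In case (i), put $n=\rho^{-2}$ and $m=0$, and let
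$$g(t)^2=(t+n)\log\frac{1+t/n}{\alpha^2}.$$
In case (ii), put $n=m$ and $g(t)^2=t(z_\alpha^2+\log(t/t_m))$ for $t\ge t_m$, and extend $g$ as a constant to $[0,t_m]$.

Fix $\beta\in(1/(2+s),1/2)$. After enlarging $K$, we have $(-cg,cg)\in\mathcal G_n$ for all $c\in[1/2,2]$. Define
$$\Pi(c)=\mathbb P[|\mathbb B(t)|<cg(t)\ \forall t\ge t_m].$$
By Brownian scaling, $\Pi$ does not depend on $n$.

We first check that $\Pi(1)=1-\alpha$. A nonnegative continuous martingale that starts at $x$ and tends to zero reaches the level $y$ with probability $\min(1,x/y)$. Apply this to
$$(1+t/n)^{-1/2}e^{\mathbb B(t)^2/(2(t+n))}$$
in case (i). In case (ii), apply it conditionally on $\mathbb B(t_m)$ to $(t/t_m)^{-1/2}e^{\mathbb B(t)^2/(2t)}$, as in Robbins and Siegmund (1970).

The function $\Pi$ is log-concave. It is also positive on $(0,\infty)$. Indeed, $\mathbb B/g$ is a centered Gaussian element of the separable space of continuous functions vanishing at infinity, so it charges every ball around the origin. Hence $\Pi$ is Lipschitz near $1$.

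We may assume that $\eta=\eta_1+n^{-1/2}$ is small. Since $|V_k-t_k|\le K\sqrt k$, on the given event the half-widths lie between $(1-C\eta)g(t_k)/k$ and $(1+C\eta)g(t_k)/k$. Also, $k(\widehat\mu_k-\widetilde\mu_k)=S_k$. Applying Theorem 2.1 to these two boundaries with $M=\infty$ completes the proof. ∎

### B.4 Proof of Proposition 3.1

Let $\widetilde\sigma^2$ be the estimator computed from the $X_i$ without centering. By (A.2), its bias is $O(b^{-A}+\sqrt b/m)$.

Write $m\widetilde\sigma^2=\sum_{i=1}^mX_iU_i$, where $U_i$ is the sum of the $X_j$ with $1\le j\le m$ and $|j-i|\le b$. Resampling $\varepsilon_u$ changes this quadratic form by
$$\sum_i(X_i-X_{i,\{u\}})(U_i+U_{i,\{u\}}).$$
By (A.3), the $\mathcal L_{p/2}$ norm of this change is $O(\sqrt b\,c_u)$, where $c_u=\sum_{i=\max(1,u)}^m\delta(i-u)$. Since $\sum_uc_u^2\le m\Theta_0^2$, inequality (A.1) gives
$$\|\widetilde\sigma^2-\mathbb E\widetilde\sigma^2\|_{p/2}\lesssim\sqrt{b/m}.$$

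Let $w_i\le2b+1$ be the number of terms in $U_i$, and put $\bar X=S_m/m$. Then
$$m(\widehat\sigma^2-\widetilde\sigma^2)=-2\bar X\sum_iw_iX_i+\bar X^2\sum_iw_i.$$
By (A.1), this has $\mathcal L_{p/2}$ norm $O(b)$. Altogether,
$$\|\widehat\sigma^2-\sigma^2\|_{p/2}\lesssim\epsilon_m:=m^{-A/(2A+1)}.$$
By Markov's inequality and $V_k=k\sigma^2+O(\sqrt k)$, Theorem 3.1(ii) applies with $\eta_1$ and $\eta_2$ of order $\epsilon_m^{p/(p+2)}$. ∎
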